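\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Differential operators in complexity one]{Differential operators on varieties with a torus action of complexity one}
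\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a normal affine variety $X$ with a torus action of complexity one we attach an orbifold Euler characteristic $\chi(X)$. We prove that each of the following is equivalent to $\chi(X)>0$: the ring of differential operators on $X$ is finitely generated; it is Noetherian; it acts irreducibly on $\BC[X]$. For example, a trinomial hypersurface has these properties exactly when the degrees of its three monomials form a platonic triple.
\end{abstract}

\maketitle

\section{introduction}

The ring $\CD(A)$ of differential operators on a smooth affine variety $X=\Spec A$ is finitely generated and Noetherian, and $A$ is a simple module over it. (The ground field is $\BC$ throughout.) Bernstein, Gelfand and Gelfand \cite{BGG}, answering a question of Malgrange, found that all three properties fail on the cone over a smooth plane cubic. This left the problem of deciding on which singular varieties they hold. The part concerning the simplicity of $A$ is Question 0.13.3 of Levasseur and Stafford \cite{LS}.

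The answer is positive for quotients by finite groups \cite{Kan}, for toric varieties \cite{Mu}, and for the classical rings of invariants \cite{LS}. It is negative for cones over curves of positive genus \cite{V}; normal surfaces with a good $\BC^*$-action were studied by Levasseur \cite{L}. Hsiao \cite{Hs} asked whether Gorenstein rational singularities suffice for the simplicity of $A$, and Mallory \cite{Ma} showed that they do not, using the cone over a smooth cubic surface.

In this paper we solve the problem for the class that comes next after toric varieties: normal affine varieties, of any dimension and with arbitrary singular locus, on which a torus $T$ acts with orbits of codimension one. Let us describe the answer.

The rational quotient of $X$ by $T$ is a smooth projective curve $C$, of genus $g$ say. Over a point $y\in C$ lie finitely many invariant prime divisors of $X$. Let $p_y$ be the sum of their multiplicities, and put
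\[
\chi(X)=2-2g-\sum_{y\in C}\Bigl(1-\frac1{p_y}\Bigr),
\]
with the convention that $\chi(X)=+\infty$ if some $p_y$ is zero. Theorem~\ref{main} says that the three properties all hold if $\chi(X)>0$ and all fail if $\chi(X)\leq 0$.

For surfaces with a good $\BC^*$-action this is the distinction between quotient singularities and the others, and we claim novelty only from dimension three on. There the criterion is not one of the usual conditions on singularities. Log terminality is governed by the same expression with the {\em largest} multiplicity in place of the sum \cite{LiS}. Thus the terminal threefold $w_1w_2=z_1^n+z_2^n$ has a Noetherian ring of differential operators only when $n\leq 3$.

The proof regards a homogeneous operator on $X$ as an ordinary differential operator on $C$ with prescribed local exponents. If $\chi(X)\leq 0$, the Riemann--Roch theorem supplies operators of arbitrarily large order at a fixed distance from a certain linear bound, while the Fuchs relation forbids operators of positive order that attain the bound. Finite generation then fails for the same reason as in Zariski's example of a section ring \cite{Z}.

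If $\chi(X)>0$, the cohomology that obstructs the lifting of symbols vanishes, but only for weights in one cone. We move every other weight into such a cone by Euler transforms, which generate, together with gauge transformations, a finite Weyl group of type $ADE$. These transforms are Katz's middle convolutions \cite{Kz}. Their relation to star-shaped root systems is due to Crawley-Boevey \cite{CB} and, for scalar operators, to Oshima \cite{O}. Our use of them to prove finiteness is modelled on the use of the Gelfand--Graev action in \cite{BBP}. The simplicity of $A$ comes from a vanishing theorem in the spirit of Beilinson and Bernstein \cite{BB}, which we prove by estimating a Wronskian. That simplicity is controlled by a first cohomology group was observed, in another form, by Jeffries \cite{J}.

Two things are left open. We do not decide when the {\em ring} $\CD(A)$ is simple, beyond the fact that $\chi(X)>0$ is necessary. And the method says nothing about actions of higher complexity.

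\section{reduction to a curve}

\subsection{Torus actions of complexity one.} The facts recalled in sect.~\ref{setup} are standard; see \cite{AH,PS}.

\subsubsection{ }\label{setup}
Let $X=\Spec A$ be a normal affine variety with an effective action of a torus $T$ such that $\dim X=\dim T+1$. Then $A=\bigoplus A_m$ is graded by the character lattice $M$, and the weights of $A$ generate the group $M$. The field $K=\BC(X)^T$ is the function field of a smooth projective curve $C$ of genus $g$. Choose rational functions $u^m$ of weight $m$ with $u^mu^{m'}=u^{m+m'}$. Inverting all nonzero homogeneous elements of $A$ gives the ring $B=\bigoplus_{m\in M}Ku^m$.

The valuation of a $T$-invariant prime divisor $E\subset X$ has the form
\[
\ord_E(fu^m)=\mu_E\ord_y f+n_E(m),
\]
where $y\in C$ and $(\mu_E,n_E)\in\BZ_{\geq0}\times\operatorname{Hom}(M,\BZ)$ is a primitive vector. This formula determines $E$. If $\mu_E=0$, then $E$ is called {\em horizontal}. Otherwise we say that $E$ lies over $y$ with {\em multiplicity} $\mu_E$, write $E\to y$, and put $v_E=n_E/\mu_E$. There are finitely many horizontal divisors and finitely many divisors over each point. Over almost every point there is exactly one, and it has $(\mu_E,n_E)=(1,0)$.

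Let $A^E$ be the span of the homogeneous elements of $B$ with $\ord_E\geq0$. It is a localization of $A$, and by normality $A=\bigcap_EA^E$.

\subsubsection{ }
Put $p_y=\sum_{E\to y}\mu_E$ and $C^\circ=\{y:p_y>0\}$. If $C^\circ\neq C$, then $C^\circ$ is an affine curve, and we set $\chi=+\infty$. If $C^\circ=C$, we set
\[
\chi=2-2g-\sum_{y\in C}(1-1/p_y).
\]

\begin{thm}\label{main}
The following conditions are equivalent:

{\rm (i)} $\chi>0$;

{\rm (ii)} $\CD(A)$ is a finitely generated algebra;

{\rm (iii)} $\CD(A)$ is left Noetherian;

{\rm (iv)} $\CD(A)$ is right Noetherian;

{\rm (v)} $\CD(A)$ satisfies the ascending chain condition on two-sided ideals;

{\rm (vi)} $A$ is a simple $\CD(A)$-module;

{\rm (vii)} every character of $T$ is a weight of $\CD(A)$.
\end{thm}

The theorem is the union of Propositions~\ref{negative}, \ref{finite} and \ref{simple}. We begin by describing $\CD(A)$ in terms of the curve.

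\subsection{Operators with prescribed exponents.}

\subsubsection{ }
Let $\La$ be a lattice and $S$ the algebra of polynomial functions of $\theta\in\La_\BC$. Write $\CD(K)$ for the ring of differential operators of $K$. We regard $P\in S\otimes\CD(K)$ as a family of operators $P(\theta)$ and define
\[
\CB=\bigoplus_{\la\in\La}u^\la\,(S\otimes\CD(K)),\qquad
(u^\la P)(u^{\la'}P')=u^{\la+\la'}P(\theta+\la')P'(\theta).
\]
If $\La=M$, then $\CB=\CD(B)$, the action being $u^\la P:fu^m\mapsto P(m)(f)\,u^{m+\la}$.

The {\em order} $r(P)$ will always mean the order along $C$, so that elements of $S$ have order $0$. The ring $\CB$ is a domain, and the order of a product of homogeneous elements is the sum of their orders.

Fix a local coordinate $x_y\in K$ at each $y\in C$. Any $P$ has an expansion
\begin{equation}\label{expansion}
P=\sum_{b\gg-\infty}x_y^b\,F_b(t),\qquad t=x_y\frac{d}{dx_y},\quad F_b\in S[t],\quad \deg F_b\leq r(P).
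\end{equation}
Put $[z]_k=z(z-1)\cdots(z-k+1)$ if $k>0$ and $[z]_k=1$ if $k\leq0$. For all integers $k,k'$,
\begin{equation}\label{factorial}
[z]_{k+k'}\ \text{ divides }\ [z-k']_k\,[z]_{k'},\ \text{ with equality if }kk'\geq0.
\end{equation}

\subsubsection{ }\label{datum}
A {\em datum} on $\La$ assigns to each $y\in C^\circ$ a nonempty finite family of pairs $(\mu_E,\xi_E)$. Here $\mu_E$ is a positive integer, and $\xi_E$ is an affine function on $\La_\BC$ whose linear part $n_E$ is integral on $\La$. We require that outside a finite set $\Sigma$ the family consist of the single pair $(1,0)$. The variety $X$ defines a datum on $M$, with $\xi_E=n_E$; other data will be needed in sect.~\ref{euler}.

Say that $P$ is {\em $\la$-admissible at $y$} if each $F_b$ in (\ref{expansion}) is divisible by
\[
\pi^\la_{y,b}(t)=\prod_{E\to y}[\mu_Et+\xi_E]_{-\mu_Eb-n_E(\la)}.
\]
For $y\notin\Sigma$ this means that $P$ is regular at $y$, because $x_y^{-k}[t]_k=(d/dx_y)^k$.

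We have
\[
u^\la x_y^bF(t,\theta)\cdot u^{\la'}x_y^{b'}F'(t,\theta)=u^{\la+\la'}x_y^{b+b'}F(t+b',\theta+\la')F'(t,\theta).
\]
By (\ref{factorial}), products of admissible elements are therefore admissible. The same holds for formal operators at $y$, and all elements of $S[[x_y]]$ are $0$-admissible. So the $\la$-admissible operators form a quasi-coherent sheaf $\CP_\la$ on $C^\circ$, functions acting on the left, and
\[
R=\bigoplus_{\la\in\La}u^\la R_\la,\qquad R_\la=H^0(C^\circ,\CP_\la),
\]
is a subalgebra of $\CB$. The stalk of $\CP_\la$ at $y$ consists of all operators that are $\la$-admissible at $y$.

The following is the analogue of Musson's description \cite{Mu} of operators on toric varieties.

\begin{lem}\label{description}
For the datum of $X$, with any choice of the coordinates $x_y$, one has
\[
\CD(A)=\bigoplus_{\la\in M}u^\la h_\la R_\la,\qquad h_\la=\prod_{E\ \mathrm{horizontal}}[n_E]_{-n_E(\la)}\in S.
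\]
\end{lem}

{\em Proof.} The ring $\CD(A)$ consists of the elements of $\CD(B)$ that preserve $A$, and it is graded. Operators extend to localizations, so preserving $A$ is the same as preserving each $A^E$.

Let $E\to y$. Applying $u^\la P$ to the monomials $x_y^au^m$, we see that it preserves $A^E$ if and only if $F_b(a,m)=0$ whenever
\[
(a,m)\in\BZ\times M,\qquad 0\leq\mu_Ea+n_E(m)<-\mu_Eb-n_E(\la).
\]
As $(\mu_E,n_E)$ is primitive, lattice points are Zariski dense in each hyperplane $\mu_Et+n_E=i$, $i\in\BZ$. So the condition is that $[\mu_Et+n_E]_{-\mu_Eb-n_E(\la)}$ divide $F_b$. Different divisors over $y$ have different $v_E$ and give coprime polynomials. Together they impose $\la$-admissibility at $y$.

In the same way a horizontal $E$ requires $P$ to be divisible by $[n_E]_{-n_E(\la)}$. These polynomials are pairwise coprime, since two distinct primitive vectors that are both negative on $\la$ are not proportional. Finally, the leading coefficient of $\pi^\la_{y,b}$ is a nonzero constant, so $h_\la P$ is admissible if and only if $P$ is. $\qed$

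\subsection{Symbols.}

\subsubsection{ }
Fix a datum. For a nonempty subfamily $J$ of the family at $y$ write $\mu_J=\sum_{E\in J}\mu_E$ and $n_J=\sum_{E\in J}n_E$. For $r\geq0$, the inequality
\[
\deg\pi^\la_{y,b}=\sum_{E\to y}\max\{0,-\mu_Eb-n_E(\la)\}\leq r
\]
holds if and only if
\[
b\geq\beta_y(\la,r):=\max_J\frac{-r-n_J(\la)}{\mu_J}.
\]
Put $b_y(\la,r)=\lceil\beta_y(\la,r)\rceil$; this is $-r$ for $y\notin\Sigma$. Let $\CL_{\la,r}$ be the line bundle on $C^\circ$ formed by the rational sections of $T_C^{\otimes r}$ that have order at least $r+b_y(\la,r)$ at each $y$.

\begin{lem}\label{symbols}
For the order filtration one has $\gr_r\CP_\la=S\otimes\CL_{\la,r}$.
\end{lem}

{\em Proof.} If $P$ is admissible of order $r$, then $F_b=0$ for $b<b_y(\la,r)$, so the symbol of $P$ lies in $S\otimes\CL_{\la,r}$. Conversely, take $b=b_y(\la,r)$ and $\pi=\pi^\la_{y,b}$. The operator $x_y^b\,\pi(t)\,t^{r-\deg\pi}$ is admissible at $y$, and its symbol generates the stalk of $\CL_{\la,r}$. $\qed$

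\subsubsection{ }\label{degrees}
Suppose that $C^\circ=C$. For a choice $\mathbf J=(J_y)$ of a nonempty subfamily at every point put
\[
\chi_{\mathbf J}=2-2g-\sum_y\Bigl(1-\frac1{\mu_{J_y}}\Bigr),\qquad
\varphi_{\mathbf J}(\la,r)=r\chi_{\mathbf J}+\sum_y\frac{n_{J_y}(\la)}{\mu_{J_y}}.
\]
There are finitely many choices. Always $\chi_{\mathbf J}\geq\chi$, with equality for the {\em full} choice, in which each $J_y$ is the whole family. The function
\[
\delta(\la,r)=r(2-2g)-\sum_y\bigl(r+\beta_y(\la,r)\bigr)=\min_{\mathbf J}\varphi_{\mathbf J}(\la,r)
\]
is concave and positively homogeneous, and
\begin{equation}\label{rounding}
\delta(\la,r)-|\Sigma|\leq\deg\CL_{\la,r}\leq\delta(\la,r).
\end{equation}

If $g=0$ and $\chi>0$, then $r-\lfloor r/p\rfloor\leq(r+1)(1-1/p)$ gives an estimate that we shall use twice:
\begin{equation}\label{estimate}
2r-\sum_y\bigl(r-\lfloor r/p_y\rfloor\bigr)\geq(r+1)\chi-2>-2\qquad(r\geq0).
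\end{equation}

\section{nonpositive euler characteristic: the fuchs relation}

In this section $\chi\leq0$, so that $C^\circ=C$, and the datum is that of $X$.

\subsection{A bound that is not attained.}

\subsubsection{ }
A nonconstant element of $K$ is a ratio of two elements of some $A_{m_0}$, and then $\dim A_{m_0}\geq2$. Since $A_{m_0}$ embeds in $H^0\bigl(C,\sum_y\lfloor\min_{E\to y}v_E(m_0)\rfloor\,y\bigr)$, we obtain
\begin{equation}\label{mzero}
\delta(m_0,0)=\sum_y\min_{E\to y}v_E(m_0)>0.
\end{equation}

\begin{lem}\label{fuchs}
If $0\neq P\in R_\la$ has order $r$, then $\delta(\la,r)\geq0$. If $r>0$, then $\delta(\la,r)>0$.
\end{lem}

{\em Proof.} The symbol of $P$ is a nonzero element of $S\otimes H^0(\CL_{\la,r})$, so the first assertion follows from (\ref{rounding}).

Suppose that $r>0$ and $\delta(\la,r)=0$. Then $\deg\CL_{\la,r}=0$, and $b_y:=b_y(\la,r)$ equals $\beta_y(\la,r)$ for every $y$. By the definition of $\beta_y$, the numbers $r_E=\max\{0,-\mu_Eb_y-n_E(\la)\}$ then satisfy $\sum_{E\to y}r_E=r$.

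For generic $\theta$ the symbol of $P(\theta)$ is a nonzero section of a line bundle of degree $0$, so it vanishes nowhere. Hence the expansion of $P(\theta)$ at $y$ begins with $x_y^{b_y}F_{b_y}$, where $F_{b_y}$ has degree $r$ and is thus a constant multiple of $\pi^\la_{y,b_y}$. This means that $P(\theta)$ is Fuchsian, and that its exponents at $y$ are
\[
i/\mu_E-v_E(\theta),\qquad E\to y,\quad 0\leq i<r_E.
\]

Let $e_y$ be the sum of these exponents. The Wronskian of a basis of solutions is a multivalued section of $\omega_C^{\otimes r(r-1)/2}$ with scalar monodromy, and its order at $y$ is $e_y-\binom r2$. The residue theorem gives the Fuchs relation
\[
\sum_y\Bigl(e_y-\binom r2\Bigr)=(2g-2)\binom r2 .
\]
It holds for generic $\theta$, so the linear function $\sum_Er_Ev_E$ is zero. But its value at $m_0$ is at least $r\,\delta(m_0,0)>0$, a contradiction. $\qed$

\begin{lem}\label{many}
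There is a choice $\mathbf J$ with $\chi_{\mathbf J}\leq0$, a number $c$, and nonzero operators $P\in R_\la$ of arbitrarily large order, with $\la$ allowed to vary, such that $\varphi_{\mathbf J}(\la,r(P))=c$.
\end{lem}

{\em Proof.} Suppose that $\delta(\la,r')\geq2g+|\Sigma|$ for $0\leq r'\leq r$. By (\ref{rounding}) all these $\CL_{\la,r'}$ have $H^1=0$ and $H^0\neq0$. By Lemma~\ref{symbols}, $R_\la$ then contains an operator of order exactly $r$.

If $\chi=0$, all $\chi_{\mathbf J}$ are nonnegative, so $\delta$ is nondecreasing in $r$. For $\la$ a large multiple of $m_0$ we get operators of every order in $R_\la$. Take $\mathbf J$ to be full.

If $\chi<0$, then $\delta(m_0,r)\to-\infty$ as $r\to\infty$, so $\delta(m_0,r_0)=0$ for some rational $r_0>0$. Replacing $m_0$ with a multiple, we may assume that $r_0$ is an integer. Choose $\mathbf J$ with $\varphi_{\mathbf J}(m_0,r_0)=0$. Since $\varphi_{\mathbf J}(m_0,0)>0$ by (\ref{mzero}), we have $\chi_{\mathbf J}<0$. By concavity,
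\[
\delta(qm_0,r)\geq(qr_0-r)\,\delta(m_0,0)/r_0\qquad(0\leq r\leq qr_0).
\]
Fix an integer $s\geq(2g+|\Sigma|)\,r_0/\delta(m_0,0)$. For all large $q$ there is an operator of order $qr_0-s$ in $R_{qm_0}$, and $\varphi_{\mathbf J}(qm_0,qr_0-s)=-s\chi_{\mathbf J}$ does not depend on $q$. $\qed$

\subsection{Failure of finiteness and simplicity.}

\begin{prop}\label{negative}
If $\chi\leq0$, none of the conditions {\rm (ii)--(vii)} of Theorem~\ref{main} holds.
\end{prop}

{\em Proof.} Multiplication by $h_\la$ does not change the order, so Lemmas~\ref{fuchs} and \ref{many} apply to the homogeneous components of $\CD(A)$. Take $\mathbf J$ and $c$ from Lemma~\ref{many}. For a nonzero $P\in\CD(A)$ of weight $\la$ put $\varphi(P)=\varphi_{\mathbf J}(\la,r(P))$. This function has three properties.

(a) $\varphi(PQ)=\varphi(P)+\varphi(Q)$.

(b) $\varphi(P)\geq0$, and $\varphi(P)=0$ implies $r(P)=0$. This is Lemma~\ref{fuchs}, since $\varphi_{\mathbf J}\geq\delta$.

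(c) If $P$ is a sum of elements of its own weight, then some summand $Q$ has $r(Q)\geq r(P)$. Since $\chi_{\mathbf J}\leq0$, it also has $\varphi(Q)\leq\varphi(P)$.

Suppose that $\CD(A)$ has finitely many generators, which we may take to be homogeneous. By (a) and (b), a monomial in them with $\varphi\leq c$ contains a bounded number of factors of positive order, so its order is bounded. By (c), the order is then bounded on all $P$ with $\varphi(P)=c$. This contradicts Lemma~\ref{many}, so (ii) fails.

Let $I$ be the span of the homogeneous elements with $\varphi\geq c$. It is a two-sided ideal, and by (c) all its nonzero homogeneous elements have $\varphi\geq c$. Suppose that it is generated as a two-sided ideal by homogeneous elements $P_1,\dots,P_n$, and let $\varphi(P)=c$. By (c) there is a product $QP_iQ'$ of homogeneous elements with $r(QP_iQ')\geq r(P)$ and $\varphi(QP_iQ')\leq c$. Then $\varphi(Q)=\varphi(Q')=0$, so $r(P)\leq r(P_i)$ by (b). This again contradicts Lemma~\ref{many}. Hence (v) fails, and with it (iii) and (iv).

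Finally, let $\mathbf J$ be full and put $v=\varphi_{\mathbf J}(\cdot,0)$. By Lemma~\ref{fuchs}, every weight $\la$ of $\CD(A)$ has $v(\la)\geq0$, whereas $v(m_0)>0$. So $-m_0$ is not a weight, and the nonzero submodule $\CD(A)A_{m_0}$ does not contain $1$. $\qed$

\section{positive euler characteristic: the euler transform}

If $\chi>0$, then either $C^\circ$ is affine or $C^\circ=C=\BP^1$.

\subsection{One cone at a time.} By a cone we mean a rational polyhedral cone $\sigma\subset\La_\BR$. For a $\La$-graded algebra $R$ we write $R_\sigma$ for the sum of the components with weight in $\sigma$.

\begin{lem}\label{cone}
Fix a datum and a cone $\sigma$. Suppose that $C^\circ$ is affine, or that $C^\circ=\BP^1$ and $\deg\CL_{\la,r}\geq-1$ for all $\la\in\sigma\cap\La$, $r\geq0$. Then $R_\sigma$ is finitely generated and Noetherian on both sides.
\end{lem}

{\em Proof.} In both cases $H^1(\CL_{\la,r})=0$. By Lemma~\ref{symbols}, $\gr R_\sigma$ is generated by $S$ and the commutative algebra
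\[
G=\bigoplus_{\la\in\sigma\cap\La,\ r\geq0}u^\la H^0(C^\circ,\CL_{\la,r}).
\]

We check that $G$ is finitely generated. If $C^\circ=\BP^1$, enlarge $\Sigma$ so that it has at least two points, and let $\ell_y$ be a linear form vanishing at $y$. Identify $T_C^{\otimes r}$ with $\CO(2r)$. Then $H^0(\CL_{\la,r})$ is spanned by the monomials $\prod_{y\in\Sigma}\ell_y^{a_y}$ with
\[
\sum a_y=2r,\qquad a_y\geq r+\beta_y(\la,r).
\]
The triples $(\la,r,a)$ that occur are the lattice points of a rational polyhedral cone, and Gordan's lemma applies.

If $C^\circ$ is affine, finite generation over $\CO(C^\circ)$ may be checked locally. Near $y$, the algebra $G$ is spanned over the functions by the monomials $u^\la x_y^a(d/dx_y)^r$ with $a\geq r+\beta_y(\la,r)$, and Gordan's lemma applies again.

A linear function $n\in S$ and an element $f\in G$ of weight $\la$ satisfy $[n,f]=n(\la)f$. So $\gr R_\sigma$ is a quotient of the enveloping algebra of a finite dimensional Lie algebra. It is therefore finitely generated and Noetherian, and so is $R_\sigma$. $\qed$

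\subsection{Changing the datum.}\label{euler}

\subsubsection{ }\label{reduced}
Let $C^\circ=\BP^1$. Choose an affine coordinate $x$ with $\infty\notin\Sigma$, put $\partial=d/dx$, and take $x_y=x-y$.

Let $\La\subset M$ be a sublattice of finite index on which all $v_E$ are integral. Up to a scalar,
\[
[\mu t+\mu v]_{\mu k}=\prod_{0\leq i<\mu}[t+v-i/\mu]_k.
\]
So over $\La$ we may replace each pair $(\mu_E,n_E)$ with the $\mu_E$ pairs $(1,v_E-i/\mu_E)$ without changing any $\CP_\la$.

We are thus led to data of the following kind. At each finite $y$ there are $p_y$ pairs $(1,\xi_{y,j})$, $1\leq j\leq p_y$, with linear parts $n_{y,j}$. At $\infty$ there is a single pair $(1,\kappa)$, with linear part $k$; for the datum just constructed $\kappa=0$. Admissibility at $\infty$ says that $x_\infty^{\kappa+k(\la)}Px_\infty^{-\kappa}$ is regular there, so it can be tested in any of the coordinates $x_\infty=1/(x-y)$.

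\begin{lem}\label{gauge}
Let $\zeta_y$, $y\in\Sigma$, be affine functions with integral linear parts. The substitution
\[
\xi_{y,j}\mapsto\xi_{y,j}-\zeta_y,\qquad\kappa\mapsto\kappa+\textstyle\sum_y\zeta_y
\]
does not change the $\La$-graded algebra $R$, up to isomorphism.
\end{lem}

{\em Proof.} Let $z_y$ be the linear part of $\zeta_y$. Conjugation by $w=\prod(x-y)^{\zeta_y}$ is the automorphism of $\CB$ that fixes $K$ and $S$ and sends
\[
\partial\mapsto\partial-\sum\frac{\zeta_y}{x-y},\qquad u^\la\mapsto u^\la\prod(x-y)^{z_y(\la)}.
\]
Near $y\in\Sigma$, $w$ is the product of $x_y^{\zeta_y}$, a factor independent of $x$, and an element of $1+x_yS[[x_y]]$. Conjugation by the second factor rescales each $u^\la$, and conjugation by the third preserves admissibility by sect.~\ref{datum}. The first sends $u^\la x_y^bF(t)$ to $u^\la x_y^{b+z_y(\la)}F(t-\zeta_y)$, which effects the stated change at $y$. The same argument applies at the other points, with $\zeta_y$ replaced by $-\sum\zeta_y$ at $\infty$ and by $0$ elsewhere. $\qed$

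\medskip
Call a datum {\em normalized} if $\xi_{y,p_y}=0$ for all finite $y$. By Lemma~\ref{gauge} this can always be arranged.

\begin{lem}\label{transform}
For a normalized datum, the substitution
\[
\kappa'=-\kappa-2,\qquad\xi'_{y,j}=\xi_{y,j}+\kappa+1\ \ (j<p_y),\qquad\xi'_{y,p_y}=0
\]
does not change the $\La$-graded algebra $R$, up to isomorphism.
\end{lem}

{\em Proof.} Since $\xi_{y,p_y}=0$, admissible operators are regular at all finite points. So $R$ lies in the algebra $\bigoplus_\la u^\la S[x,\partial^{\pm1}]$. Conjugation by $\partial^{\kappa+1}$ is the automorphism $\Phi$ of this algebra that fixes $S$ and $\partial$ and sends
\[
x\mapsto x+(\kappa+1)\partial^{-1},\qquad u^\la\mapsto u^\la\partial^{k(\la)}.
\]
We show that it maps $R$ onto the algebra of the new datum.

Fix $\la$ and a finite point $y$, and abbreviate $k=k(\la)$, $n_j=n_{y,j}(\la)$, $\xi_j=\xi_{y,j}$, $p=p_y$, $t=(x-y)\partial$. Every $P\in S[x,\partial^{\pm1}]$ is uniquely a finite sum $\sum_b\partial^{-b}G_b(t)$ with $G_b\in S[t]$. We have
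\[
\partial^{-b}=(x-y)^b[t]_{-b}\ \ (b\leq0),\qquad (x-y)^b=\partial^{-b}[t+b]_b\ \ (b\geq0).
\]
So $P\in S[x,\partial]$ if and only if $[t+b]_b$ divides $G_b$ for all $b$. In that case the coefficients of (\ref{expansion}) are given by $[t+b]_bF_b=[t]_{-b}G_b$.

Admissibility at $y$ says that $\prod_{j\leq p}[t+\xi_j]_{-b-n_j}$ divides $F_b$. Admissibility at $\infty$ says that $[\kappa-t]_{b-k}$ divides $F_b$. These two polynomials are coprime. Indeed, $[t+\xi_j]_{-b-n_j}$ and $[\kappa-t]_{b-k}$ are both nonconstant only if $k<b<-n_j$. Then $k+n_j\neq0$, so the affine function $\kappa+\xi_j$ is not constant, and the two have no common linear factor.

It follows that $P\in R_\la$ if and only if, for every finite $y$ and every $b$, the polynomial $G_b$ is divisible by
\[
Q_b(t)=[t+b]_b\;[\kappa-t]_{b-k}\prod_{j<p}[t+\xi_j]_{-b-n_j}.
\]

Now $\Phi(u^\la\partial^{-b}G_b(t))=u^\la\partial^{-b'}G_b(t+\kappa+1)$, where $b'=b-k$. For the new datum $k'=-k$ and $n'_j=n_j+k$. The substitution $t\mapsto t+\kappa+1$ takes the three factors of $Q_b$ to
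\[
\pm[\kappa'-t]_{b'-k'},\qquad\pm[t+b']_{b'},\qquad\prod_{j<p}[t+\xi'_j]_{-b'-n'_j}.
\]
Their product is $\pm Q'_{b'}$, the corresponding polynomial of the new datum. $\qed$

\begin{cor}\label{chambers}
Let $C^\circ=\BP^1$, $\chi>0$, and let $\La$ be as in sect.~\ref{reduced}. Then $\La_\BR$ is covered by finitely many cones such that $R_\sigma$ is finitely generated and Noetherian for every cone $\sigma$ contained in one of them.
\end{cor}

{\em Proof.} Consider the star-shaped graph with a central vertex $0$ and, for each $y\in\Sigma$, a leg with vertices $(y,1),\dots,(y,p_y-1)$, the last of which is joined to $0$. Since $\sum(1-1/p_y)<2$, this is a Dynkin diagram of type $A$, $D$ or $E$. Let $W$ be its Weyl group, which is finite. A normalized datum defines a linear map $c$ from $\La$ to the weight lattice, with coordinates
\[
c_0=k,\qquad c_{y,j}=n_{y,j}-n_{y,j+1}
\]
in the basis of fundamental weights.

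The simple reflection at a vertex changes the sign of the corresponding coordinate and adds its old value to the neighbouring ones. The substitution of Lemma~\ref{transform} acts on $c$ as the reflection at $0$. Exchanging $\xi_{y,j}$ and $\xi_{y,j+1}$, and normalizing again if $j=p_y-1$, acts as the reflection at $(y,j)$. So for each $w\in W$ there is a normalized datum with the same numbers $p_y$, an isomorphic graded algebra $R$, and the map $wc$ in place of $c$.

The cones $\sigma_w=\{\la:wc(\la)\text{ is dominant}\}$ cover $\La_\BR$. For $\la\in\sigma_w$, the datum attached to $w$ has $k(\la)\geq0$ and all $n_{y,j}(\la)\geq0$. Hence $b_\infty(\la,r)\leq-r$, and $b_y(\la,r)\leq-\lfloor r/p_y\rfloor$ for finite $y$. By (\ref{estimate}), $\deg\CL_{\la,r}\geq-1$, and Lemma~\ref{cone} applies. $\qed$

\subsection{Finiteness.}

\begin{prop}\label{finite}
If $\chi>0$, then $\CD(A)$ is finitely generated and Noetherian on both sides.
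\end{prop}

{\em Proof.} Take $\La=M$ if $C^\circ$ is affine, and $\La$ as in sect.~\ref{reduced} otherwise. Let $D\subset\CD(A)$ be the sum of the components with weight in $\La$. By Lemma~\ref{cone} or Corollary~\ref{chambers}, we can cover $\La_\BR$ by finitely many cones $\sigma$ such that $R_\sigma$ is finitely generated and Noetherian, and no horizontal $n_E$ changes sign on $\sigma$.

For $\la,\la'\in\sigma$, (\ref{factorial}) gives $h_{\la+\la'}(\theta)=h_\la(\theta+\la')h_{\la'}(\theta)$. By Lemma~\ref{description}, the map $u^\la P\mapsto u^\la h_\la P$ is then an algebra isomorphism $R_\sigma\to D_\sigma$. Thus $D=\sum_\sigma D_\sigma$ is finitely generated.

A graded one-sided ideal of $D$ is the sum of its intersections with the $D_\sigma$, so such ideals satisfy the ascending chain condition. A ring graded by a polycyclic-by-finite group is left (right) Noetherian if its graded left (right) ideals satisfy this condition \cite{CQ}. Hence $D$ is Noetherian.

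The weights of $A$ map onto the finite group $M/\La$. Given a coset $\gamma\in M/\La$, choose a nonzero homogeneous $a\in A$ with weight in $-\gamma$. Right multiplication by $a$ embeds the part of $\CD(A)$ with weights in $\gamma$ into $D$ as a left module, and left multiplication embeds it as a right module. So $\CD(A)$ is a finite $D$-module on both sides. $\qed$

\section{positive euler characteristic: simplicity}

We return to the datum of $X$. For $m\in M$ let $\fm\subset S$ be its maximal ideal, and let $\CP_\la(m)$ be the sheaf of operators $P(m)$, $P\in\CP_\la$. By Lemma~\ref{symbols}, $\CP_\la(m)=\CP_\la/\fm\CP_\la$ and $\gr_r\CP_\la(m)=\CL_{\la,r}$. The product rule in $\CB$ shows that $\CU=\CP_0(0)$ is a sheaf of algebras and that $\CP_{-m}(m)$ is a left $\CU$-module.

\subsection{A vanishing theorem.}

\begin{lem}\label{vanishing}
Let $C^\circ=\BP^1$ and $\chi>0$. Let $\CK$ be a quasi-coherent subsheaf of the constant sheaf $\CD(K)$ that is stable under left multiplication by $\CU$. Suppose that the sheaves $\gr_r\CK$ are coherent and that almost all of them have nonnegative degree. Then $H^1(\CK)=0$.
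\end{lem}

{\em Proof.} Suppose not. Serre duality, applied to the terms of the order filtration, gives a nonzero $\CO$-linear map $\psi:\CK\to\omega$, where $\omega=\omega_{\BP^1}$. We first replace $\CK$ with a vector bundle, and then derive a contradiction from a Wronskian.

Extend $\psi$ to the generic stalk of $\CK$, which is a $\CD(K)$-module, and put
\[
\CK^j=\{s\in\CK:\ \psi(Qs)=0\text{ for all }Q\in\CD(K)\text{ of order}<j\}.
\]
These are saturated $\CO$-submodules, and $\CK^0=\CK$. For $s\in\CK^j$ and $Q\in\CU$ of order at most $j$, the form $\psi(Qs)$ depends $\CO$-linearly on $s$ and on the symbol of $Q$. This gives an embedding
\[
\CK^j/\CK^{j+1}\hookrightarrow\omega\otimes\CL_{0,j}^{-1}.
\]
Since $b_y(0,j)=-\lfloor j/p_y\rfloor$, we have $\deg\CL_{0,j}\geq-1$ by (\ref{estimate}). So $\CK^j/\CK^{j+1}$ is either zero or a line bundle of negative degree.

On the other hand, any coherent quotient of $\CK$ has a finite filtration by quotients of the sheaves $\gr_r\CK$, each of which is zero or a line bundle. Its degree is therefore at least $\sum_r\min\{0,\deg\gr_r\CK\}>-\infty$. It follows that $\CK^n=\CK^{n+1}$ for some $n$. Take the least such $n$; it is positive because $\psi\neq0$. Then $\CK^n$ is a $\CU$-submodule, and $\CV=\CK/\CK^n$ is a $\CU$-module which is a vector bundle of rank $n$.

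Outside $\Sigma$ the sheaf $\CU$ contains all vector fields, so $\CV$ carries a connection there. If an analytic horizontal section $s$ has $\psi(s)=0$, then $\psi(\partial^js)=0$ for all $j$, and so $s=0$. Hence $\psi$ maps the horizontal sections to an $n$-dimensional space of multivalued holomorphic $1$-forms. The Wronskian of a basis of this space is a nonzero multivalued section of $\omega^{\otimes n(n+1)/2}$ with scalar monodromy. We estimate its order $w_y$ at a point $y$.

Write $x=x_y$ and $p=p_y$. The stalk of $\CU$ at $y$ contains $t$ and $x^{-1}\pi(t)$, where $\pi(t)=\prod_{E\to y}[\mu_Et]_{\mu_E}$. So the connection has at most a logarithmic pole, and its residue $\rho$ satisfies $\pi(\rho)=0$. The roots of $\pi$ lie in $[0,1)$, so no two differ by a nonzero integer. There is therefore a fundamental matrix $H(x)x^{-\rho}$ with $H$ holomorphic and invertible. In particular the Wronskian is $x^{w_y}$ times a unit, with $w_y$ rational.

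The coefficients of our $1$-forms are series in the monomials $x^{l-a}\log^jx$. Here $l\geq0$ is an integer, $a$ is a root of $\pi$, and $j$ is less than the multiplicity of $a$. The exponents of these monomials, counted with repetition, are the numbers
\[
-1+i/\mu_E,\qquad E\to y,\quad i\geq1.
\]
At most $p\tau$ of them are $\leq-1+\tau$. Choose a basis of forms with distinct leading monomials, and let $c_1\leq\dots\leq c_n$ be the exponents of these. Then $c_q\geq-1+q/p$. Estimating the Wronskian along a ray, we get
\[
w_y\geq\sum_{q=1}^nc_q-\binom n2\geq-\Bigl(1-\frac1p\Bigr)\frac{n(n+1)}2.
\]
By the residue theorem $\sum_yw_y=-n(n+1)$. Summing over $y$ gives $-2\geq\chi-2$, contrary to $\chi>0$. $\qed$

\subsection{The module of functions.}

\begin{prop}\label{simple}
If $\chi>0$, then $A$ is a simple $\CD(A)$-module, and every character of $T$ is a weight of $\CD(A)$.
\end{prop}

{\em Proof.} Let $0\neq fu^m\in A$. We shall find an operator of weight $-m$ that sends $fu^m$ to a nonzero constant. This suffices. Indeed, submodules of $A$ are graded, since $S\subset\CD(A)$. And the weights of the domain $\CD(A)$ form a monoid, which will then contain $\pm m$ for every weight $m$ of $A$.

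Put $\CM=\CP_{-m}(m)$. Evaluation $Q\mapsto Q(f)$ is a morphism of $\CU$-modules $\CM\to\CO_{C^\circ}$, because an operator admissible at $y$ preserves $A^E$ for $E\to y$. This morphism is surjective. To see it, write $f=x_y^ae$ with $e$ a unit at $y$. The operator $x_y^{-a}\,\pi^{-m}_{y,-a}(t)\,e^{-1}$ is $(-m)$-admissible at $y$, and its specialization at $m$ sends $f$ to
\[
\prod_{E\to y}\bigl(\ord_E(fu^m)\bigr)!\neq0.
\]

We claim that there is $P\in R_{-m}$ with $P(m)(f)=1$. If $C^\circ$ is affine this is now clear, so let $C^\circ=\BP^1$. Let $\CK$ be the kernel of the evaluation. For large $r$ we have $\gr_r\CK=\gr_r\CM=\CL_{-m,r}$, and the degree of this bundle tends to $+\infty$ by sect.~\ref{degrees}. Lemma~\ref{vanishing} gives $H^1(\CK)=H^1(\CM)=0$. The first vanishing yields $Q\in H^0(\CM)$ with $Q(f)=1$, and it remains to lift $Q$ to $R_{-m}$.

The $S$-module $N=H^1(\CP_{-m})$ is finitely generated, because only finitely many $\CL_{-m,r}$ have nonzero $H^1$. Since $H^1$ is right exact on a curve, $N/\fm N=H^1(\CM)=0$. By Nakayama's lemma, $N$ is killed by some $s\in S$ with $s(m)=1$. The sheaf $\fm\CP_{-m}$ is a quotient of a finite sum of copies of $\CP_{-m}$, so $s$ kills $H^1(\fm\CP_{-m})$ as well. But $s$ acts as the identity on $H^0(\CM)$. So the connecting map $H^0(\CM)\to H^1(\fm\CP_{-m})$ is zero, and the claim follows.

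By Lemma~\ref{description}, $u^{-m}h_{-m}P$ lies in $\CD(A)$. It sends $fu^m$ to the constant $h_{-m}(m)=\prod_{E\ \mathrm{horizontal}}n_E(m)!$, which is not zero. $\qed$

\medskip
The proof of Theorem~\ref{main} is complete.

\subsection{Examples.}

\subsubsection{Threefolds of type $cA$.}
Let $X$ be given by $w_1w_2=f(z_1,z_2)$, where $f$ is reduced and weighted homogeneous of degree $e>0$ for coprime positive weights $a_1,a_2$. Up to a scalar,
\[
f=z_1^{\epsilon_1}z_2^{\epsilon_2}\prod_{i=1}^l(z_1^{a_2}-y_iz_2^{a_1}),\qquad\epsilon_1,\epsilon_2\in\{0,1\},
\]
with distinct nonzero $y_i$. A two-dimensional torus acts, and $K=\BC(z_1^{a_2}/z_2^{a_1})$. Over each $y_i$ lie two divisors of multiplicity $1$. Over $0$ lie $1+\epsilon_1$ divisors of multiplicity $a_2$, and over $\infty$ lie $1+\epsilon_2$ of multiplicity $a_1$. Therefore
\[
\chi=\frac1{(1+\epsilon_1)a_2}+\frac1{(1+\epsilon_2)a_1}-\frac l2=\frac{2(a_1+a_2)-e}{2a_1a_2}.
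\]
The inequality $e<2(a_1+a_2)$ holds exactly when the curve $f=0$ is smooth or has a simple singularity \cite{Sa}. Theorem~\ref{main} gives:

\begin{cor}
The ring of differential operators on a singular threefold $w_1w_2=f(z_1,z_2)$ as above is finitely generated, is Noetherian, or acts irreducibly on functions, if and only if the singularity is of type $ADE$.
\end{cor}

All these singularities are isolated, Gorenstein and terminal \cite{R}. The three properties fail already for $w_1w_2=z_1^4+z_2^4$.

\subsubsection{Trinomial hypersurfaces.}
Let $X$ be given by $Z_0+Z_1+Z_2=0$, where the $Z_i$ are monomials of degrees $d_i\geq1$ in disjoint sets of variables. It is singular only where all three monomials vanish, so it is normal. Let $H$ be the group of diagonal matrices that multiply the three monomials by a common scalar, and let $T$ be its identity component. We may take the $u^m$ to be Laurent monomials.

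The curve $C$ is a Galois cover of $\BP^1$ with group $H/T$. It is unramified, with $p_y=1$, away from the three points $Z_i=0$. Let $e_i$ be the ramification index over $Z_i=0$, and let $z$ be a variable that occurs in $Z_i$ with exponent $l$. The components of $z=0$ have multiplicity $l/e_i$, are permuted by $H$, and have the same vector $n_E$. So exactly one of them lies over each point $y$ above $Z_i=0$, and $p_y=d_i/e_i$. The Riemann--Hurwitz formula gives
\[
\chi=|H/T|\Bigl(\frac1{d_0}+\frac1{d_1}+\frac1{d_2}-1\Bigr).
\]

\begin{cor}
The ring of differential operators on a trinomial hypersurface is finitely generated, is Noetherian, or acts irreducibly on functions, if and only if $1/d_0+1/d_1+1/d_2>1$.
\end{cor}

The case $x^3+y^3+z^3=0$ is the example of \cite{BGG}.

\end{document}
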